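\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fu}{F_{\uparrow}}
\newcommand{\Fd}{F_{\downarrow}}
\newcommand{\HSS}{\textsc{hss}}
\newcommand{\MI}{\textsc{mi}}
\newtheorem{result}{Result}

\begin{document}

\title{Global stability and up-switching in nonlinear cavities with negative diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean-field model of a Kerr cavity with negative diffraction,
i.e., the defocusing Lugiato--Lefever equation, in up to three dimensions.
First, we derive an exact balance law for perturbations of arbitrary
amplitude. It shows that, outside the bistable domain, every initial field
relaxes exponentially to the homogeneous state, at an explicit rate that does
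not depend on the size of the cavity. Dissipative structures are thus possible
if and only if three homogeneous states coexist. For detunings below
$\sqrt3$, global stability holds for any profile and strength of the pump.
Finally, we prove that the hysteresis cycle is truncated for every detuning
above $2$. In a range of pump amplitudes below the limit point, a noisy field
switches to the upper state with probability one. In a range that does not
shrink as the aspect ratio grows, every other stationary state is unstable.
\end{abstract}

\maketitle

\section{Introduction}

The driven Kerr cavity, described by the model of Lugiato and
Lefever~\cite{LL}, is a basic setting for dissipative structures. Kockaert
\textit{et al.}~\cite{Kockaert} showed that a layer of left-handed material
can reverse the sign of diffraction in this model. Their linear analysis
showed that the modulational instability (\MI) then disappears from the
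monostable regime and from the upper branch of homogeneous steady states
(\HSS). It survives on part of the lower branch when the detuning exceeds $2$.
In their two-dimensional simulations, this instability carried the field to
the upper branch and so truncated the hysteresis cycle. Later work addressed
other structures in these cavities~\cite{Tassin,Tlidi}, and fronts were
observed in an experiment with negative diffraction~\cite{Odent}.

The same equation describes fiber cavities and microresonators with normal
dispersion~\cite{Haelterman,GodeyPRA}, as well as coherently pumped
polaritons~\cite{Carusotto}. Its known dark and bright solitons lie in the
bistable domain~\cite{GodeyPRA,Parra,Warnegard}. Rigorous results cover
bifurcations from the \HSS~\cite{Godey,Delcey,Mandel} and dark pulses under
periodic pumping~\cite{Bengel}. Much less is known about where structures
\emph{cannot} exist. Linear stability does not decide this question, because
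it leaves room for subcritical patterns, isolated branches and chaotic
attractors. Mandel and Reichel~\cite{Mandel} excluded stationary patterns in
one dimension for very large detunings of either sign, with a threshold that
diverges with the length of the system. Gasmi \textit{et al.}~\cite{Gasmi}
proved uniqueness of the steady state in one dimension for large detuning or
weak pumping. G\"artner \textit{et al.}~\cite{Gartner} obtained the absence of
patterns and a convergence theorem after adding sufficiently strong two-photon
absorption.

To our knowledge, neither the exact domain of global stability nor a proof of
the truncation has been given. This article provides both. We show that the
\HSS\ attracts all initial fields whenever it is unique, which is the largest
possible domain. We then use the same identity inside the bistable domain to
establish up-switching below the limit point.

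Our starting point is the energy equation of the weakly damped nonlinear
Schr\"odinger equation~\cite{Ghidaglia,Wang}. We center it on a steady state
and add a free coupling parameter, as in the energy method of hydrodynamic
stability~\cite{Joseph}. That method usually gives only a sufficient
condition. The new observation is that here the optimal parameter gives
exactly the boundary of bistability.

Section~\ref{Sect:Model} recalls the model, and Sect.~\ref{Sect:Balance}
derives the balance law. Global stability is proved in
Sect.~\ref{Sect:Stability}. Up-switching is treated in
Sect.~\ref{Sect:Switch}, and the scope of the results is discussed in
Sect.~\ref{Sect:Discussion}. The longer proofs are in the Appendix.

\section{Resonator Model}\label{Sect:Model}

The intracavity envelope obeys~\cite{Kockaert}
\begin{equation}
\partial_\tau A=-(1+i\Delta)A+\mathcal{E}+i\Gamma|A|^2A+i\delta\nabla^2A .
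\end{equation}
We take $\Gamma>0$ and $\delta<0$, and we measure lengths in units of
$\sqrt{|\delta|}$. With $u=\sqrt\Gamma\,\bar A$ and
$F=\sqrt\Gamma\,\mathcal{E}>0$, where the bar denotes complex conjugation, we
obtain
\begin{equation}
\partial_\tau u=-u+F-i\left(-\nabla^2-\Delta+|u|^2\right)u .
\label{eq:LL}
\end{equation}
We work in dimension $d\le3$; the third coordinate can represent normal
chromatic dispersion. Unless stated otherwise, the domain $\Omega$ is a
rectangular cell with periodic boundaries. Initial fields have finite energy,
i.e., they lie in the space $H^1$ with squared norm
$\int(|\nabla u|^2+|u|^2)$. The solution then exists for all times
(Appendix~\ref{App:Flow}).

An \HSS\ $v$ of intensity $I=|v|^2$ satisfies
\begin{equation}
v=\frac{F}{1+i(I-\Delta)},\qquad F^2=P(I)\equiv I\left[1+(I-\Delta)^2\right].
\end{equation}
For $\Delta>\sqrt3$, the limit points are
$I_\pm=(2\Delta\pm\sqrt{\Delta^2-3})/3$, and three \HSS\ coexist when
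\begin{equation}
\Fd<F<\Fu,\qquad \Fd^2=P(I_+),\quad \Fu^2=P(I_-).
\label{eq:bistable}
\end{equation}
We call this open set of parameters the bistable domain. Its two boundary
curves meet at the cusp $\Delta=\sqrt3$, $I=2/\sqrt3$. Small perturbations of
an \HSS\ with wavenumber $k$ have the growth rates
\begin{equation}
\lambda_\pm(k)=-1\pm\sqrt{I^2-(k^2+2I-\Delta)^2}.
\label{eq:lambda}
\end{equation}
For $\Delta>2$, the lower branch undergoes \MI\ when $F_c<F\le\Fu$, where
$F_c^2=P(1)$.

\section{Energy Balance}\label{Sect:Balance}

Let $v$ be a steady state and write $u=v+w$, with no restriction on the size
of $w$. We introduce the real fields
\begin{equation}
n=|w|^2,\qquad p+iq=\bar v w,\qquad s=|u|^2-I=2p+n ,
\end{equation}
which satisfy $p^2+q^2=In$. Subtracting the equation for $v$ from
Eq.~(\ref{eq:LL}) removes the pump:
\begin{equation}
\partial_\tau w=-w-iG,\qquad G=-\nabla^2w+(I-\Delta)w+s(v+w).
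\label{eq:w}
\end{equation}
Here $G=\delta H/\delta\bar w$, with
$H=\int[|\nabla w|^2+(I-\Delta)n+s^2/2]$. Setting $N=\int n$, we find
\begin{equation}
\frac{dH}{d\tau}=-2\Re\int G\bar w,\qquad
\frac{dN}{d\tau}=-2N+2\Im\int G\bar w .
\end{equation}
Since $(v+w)\bar w=s-p-iq$, we have
\begin{equation}
\int G\bar w=\int\left[|\nabla w|^2+(I-\Delta)n+s^2-sp-isq\right].
\end{equation}

Neither $H$ nor $N$ is monotone in general. We therefore take a real constant
$c$ and form
\begin{equation}
L=H+cN=\int\left[|\nabla w|^2+an+\tfrac12s^2\right],\qquad a=I+c-\Delta .
\label{eq:L}
\end{equation}
It obeys the balance law
\begin{equation}
\frac{dL}{d\tau}=-2D,\qquad
D=\int\left[|\nabla w|^2+an+s^2-s(p-cq)\right].
\label{eq:balance}
\end{equation}
To find the sign of $D$, we use
\begin{equation}
(p-cq)^2+(cp+q)^2=4bn,\qquad b=\tfrac14(1+c^2)I .
\label{eq:b}
\end{equation}
Completing the square in $s$ gives
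\begin{equation}
D=\int\left[|\nabla w|^2+\mu n+W(w)\right],\qquad
W=\left(s-\frac{p-cq}{2}\right)^2+\left(\frac{cp+q}{2}\right)^2,
\label{eq:squares}
\end{equation}
where
\begin{equation}
\mu=a-b=c-\Delta+\tfrac14(3-c^2)I .
\label{eq:muc}
\end{equation}

Suppose that $\mu>0$. Then $a>b\ge0$, so $L$ is positive definite. By
Eq.~(\ref{eq:b}),
\[
|s(p-cq)|\le2|s|\sqrt{bn}\le\sqrt{b/a}\,(an+s^2).
\]
The integrand of $D$ is thus at least $1-\sqrt{b/a}$ times that of $L$.
Because $2(1-\sqrt{b/a})\ge1-b/a=\mu/a$, we conclude that
\begin{equation}
\int\left(|\nabla w|^2+a|w|^2\right)\le L(\tau)\le e^{-\gamma\tau}L(0),
\qquad \gamma=\inf_\Omega\frac{\mu}{a}.
\label{eq:decay}
\end{equation}
We never differentiated $v$. These formulas therefore remain valid when the
pump, and with it $v$ and $I$, depends on position.

\section{Nonlinear Stability Analysis}\label{Sect:Stability}

For a homogeneous pump, $\mu$ is largest at $c=2/I$. We adopt this value, so
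that
\begin{equation}
\mu=\frac{3I}{4}+\frac1I-\Delta,\qquad a=I+\frac2I-\Delta .
\label{eq:mu}
\end{equation}
The same quantity $\mu$ counts the homogeneous states. Indeed, for all $J$,
\begin{equation}
P(J)-P(I)=(J-I)\left[\left(J+\tfrac12I-\Delta\right)^2+I\mu\right].
\label{eq:factor}
\end{equation}
Every real root of $P(J)=F^2$ is positive and defines an \HSS. Hence $\mu>0$
exactly when $I$ is the only real root and is simple, that is, outside the
closure of the bistable domain. On the boundary of this domain $\mu=0$,
provided that $I$ is the simple root (or the triple root, at the cusp).

\begin{result}\label{res:global}
Let $d\le3$, $F>0$, and let $\Delta$ be any real number.

(i) Outside the closure of the bistable domain, every solution of
Eq.~(\ref{eq:LL}) converges to the \HSS. Equation~(\ref{eq:decay}) holds with
\begin{equation}
\gamma=\frac{3I^2-4\Delta I+4}{4(I^2-\Delta I+2)}>0
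\label{eq:rate}
\end{equation}
in every periodic cell, and also on $\mathbb{R}^d$ for all $u(0)-v\in H^1$.

(ii) On the boundary of the bistable domain, every solution in every periodic
cell converges in $H^1$ to an \HSS.

(iii) At every point of the bistable domain, a nonhomogeneous periodic
stationary solution exists.
\end{result}

Part (i) follows from Eqs.~(\ref{eq:decay})--(\ref{eq:factor}).

For part (ii), and for later use, we locate the zeros of $W$. In the complex
$w$ plane, the two squares in Eq.~(\ref{eq:squares}) vanish on the circle
$2n+3p+cq=0$ and on the line $q=-cp$. These meet at $w=0$ and at the point
$w_*$ given by
\begin{equation}
\bar v w_*=-\frac{(3-c^2)I}{2(1+c^2)}\,(1-ic).
\end{equation}
If $I\ne2/\sqrt3$, the two points are distinct, so both intersections are
transversal. As $W$ grows like $|w|^4$ at infinity, it follows that
\begin{equation}
W(w)\ge c_0\,\rho(w)^2,\qquad \rho(w)=\min(|w|,|w-w_*|),
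\label{eq:coercive}
\end{equation}
where $c_0>0$ is locally uniform in $I$. When $\mu=0$, the field $v+w_*$ is an
\HSS. At the cusp this holds because $w_*=0$. Elsewhere,
Eq.~(\ref{eq:factor}) provides a second \HSS, for which $D$, and hence $W$,
must vanish.

We also need the following property, valid in a fixed cell.
\begin{quote}
(C) Let the parameters converge to a point where $\mu=0$, and let
$\limsup D(w_j)\le0$. Then a subsequence of $w_j$ converges in $H^1$ to $0$ or
to $w_*$.
\end{quote}
Indeed, $W\ge n^2/2-Cn$ for some constant $C$, so $w_j$ is bounded in $L^4$
and $\mu N\to0$. Consequently $\int|\nabla w_j|^2\to0$ and $\int W(w_j)\to0$.
By the Poincar\'e inequality, a subsequence converges to a constant in $H^1$,
and hence in $L^4$. This constant is a zero of $W$.

Now let $\mu=0$. Then $a=b>0$ and $L$ is nonincreasing, so $w$ is bounded in
$H^1$ and $\int_0^\infty D\,d\tau<\infty$. By Eq.~(\ref{eq:w}),
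$\partial_\tau w$ is bounded in $H^{-1}$, so $w$ is uniformly continuous in
time with values in $L^2$. Together with (C), this forces the $L^2$ distance
from $w$ to $\{0,w_*\}$ to tend to zero. Thus $w$ converges to one of these
points in $L^2$ and, by interpolation, in $L^4$. Since $L$ has a limit, so
does $\int|\nabla w|^2$. This limit is zero because $\int|\nabla w|^2\le D$ is
integrable in time, which proves (ii).

Part (iii) is a standard bifurcation (compare Refs.~\cite{Godey,Mandel}), and
we include it to show that (i) and (ii) are optimal. On the middle branch,
$P'(I)=1+(2I-\Delta)^2-I^2<0$. Hence $I>1$ and $\lambda_+(0)>0$. The function
$\lambda_+$ has a single positive zero, given by
$k_0^2=\Delta-2I+\sqrt{I^2-1}$, and $\lambda_+'(k_0)\ne0$. Consider even
fields of period $2\pi/k$ in one coordinate, with $k$ as parameter. The
linearization has the eigenvalues $\lambda_\pm(mk)$, $m=0,1,\dots$ At $k=k_0$
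exactly one of them vanishes; it is simple and crosses zero with nonzero
speed. These are the hypotheses of the Crandall--Rabinowitz theorem~\cite{CR},
which yields a branch of nonconstant solutions at the given $\Delta$ and $F$.

\medskip
A second choice of $c$ covers finite beams and modulated pumps. For
$c=\sqrt3$, the intensity drops out of Eq.~(\ref{eq:muc}), and
$\mu=\sqrt3-\Delta$. For this value, $W\ge0$ is the sector inequality for the
cubic nonlinearity known from the complex Ginzburg--Landau
equation~\cite{Okazawa}.

\begin{result}\label{res:pump}
Let $\Delta<\sqrt3$, and let $F(\mathbf r)$ be any complex square-integrable
pump profile on $\Omega$. Then Eq.~(\ref{eq:LL}) has exactly one steady state
$v$. Every solution converges to it according to Eq.~(\ref{eq:decay}), with
$c=\sqrt3$ and
\begin{equation}
\gamma=\frac{\sqrt3-\Delta}{\sqrt3-\Delta+\max|v|^2}.
\end{equation}
\end{result}

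Only the existence of a bounded $v$ remains to be shown. The map
$K(v)=-(-\nabla^2-\Delta-i)^{-1}(|v|^2v+iF)$ is continuous and bounded from
$H^1$ to $H^2$, and therefore compact on $H^1$. By Schaefer's theorem, it has
a fixed point if the solutions of $v=\sigma K(v)$, $0\le\sigma\le1$, are
uniformly bounded. Multiply the corresponding differential equation by
$\bar v$ and integrate. The imaginary part gives $\int|v|^2\le\int|F|^2$, and
the real part then gives $\int|\nabla v|^2\le(1+|\Delta|)\int|F|^2$. The fixed
point thus exists, and it is bounded because it lies in $H^2$. The constant
$\sqrt3$ cannot be increased, since homogeneous pumps produce bistability
above it.

\section{Truncation of the Hysteresis Cycle}\label{Sect:Switch}

We now return to a homogeneous pump, fix $\Delta>2$, and take $F$ slightly
below $\Fu$. We center the balance law on the upper state $v$, with $c=2/I$.
Let $u_*$ be the \HSS\ at the limit point $F=\Fu$, so that $|u_*|^2=I_-$. As
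$F\to\Fu$, we have $\mu\to0^-$ and $v+w_*\to u_*$.

Set $h=\Delta-2I_-$. This number is positive precisely when $\Delta>2$, and
$P'(I_-)=0$ gives $h^2=I_-^2-1$. The growth rates at $u_*$ are then
\begin{equation}
\lambda_\pm(k)=-1\pm\sqrt{1+k^2(2h-k^2)} .
\label{eq:band}
\end{equation}
The band $0<k^2<2h$ is unstable, and the largest growth rate is
$\lambda_{\max}=I_--1>0$.

\begin{result}\label{res:switch}
Let $\Delta>2$ and $d\le3$, and suppose that the cell $\Omega$ admits a wave
vector with $0<k^2<2h$. There is an $\varepsilon=\varepsilon(\Delta,\Omega)>0$
such that, for $\Fu-\varepsilon<F\le\Fu$, the initial fields that converge to
the upper state form an open and dense subset of $H^1$. This set has
probability one for every Gaussian distribution of initial fields with full
support in $H^1$.
\end{result}

In particular, the lower state with such a noise added to it, however weak,
switches up almost surely, although the pump has not reached the limit point.
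The proof (Appendix~\ref{App:Switch}) has two steps. By
Eq.~(\ref{eq:squares}), $L$ can increase only near $u_*$, so a solution that
does not switch must eventually remain there. The \MI\ then shows that such
solutions are exceptional.

The width $\varepsilon$ obtained in this way depends on the cell. For
stationary structures, a local form of the balance law removes this
dependence.

\begin{result}\label{res:uniform}
Let $\Delta>2$ and $d\le3$. There are $\varepsilon_0,\ell_0>0$, depending only
on $\Delta$, such that the following holds for $\Fu-\varepsilon_0<F\le\Fu$.

(i) Every bounded stationary solution $u\not\equiv v$ on $\mathbb{R}^d$
satisfies $\sup|u-u_*|\le\theta(F)$, where $\theta(F)$ is independent of $u$
and tends to zero as $F\to\Fu$. In particular, there is no stationary front or
dark soliton connected to the upper state.

(ii) In every cell whose sides are at least $\ell_0$, the linearization about
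any stationary solution $u\not\equiv v$ has an eigenvalue with
$\Re\lambda>\lambda_{\max}/2$.
\end{result}

The proof is given in Appendices~\ref{App:Local} and~\ref{App:Trace}. A
pattern of small period can be repeated to fill a large cell. Stripes,
squares, hexagons and rectangular arrays of spots are therefore all unstable
in the extended system in this range, whatever their period.

\section{Discussion}\label{Sect:Discussion}

Reference~\cite{Kockaert} showed that negative diffraction suppresses
infinitesimal perturbations in the monostable regime.
Result~\ref{res:global} shows that it suppresses all perturbations, at any
detuning, as long as the pump lies outside the hysteresis cycle. This excludes
traveling waves, breathers and sustained chaos, as well as stationary
patterns. For comparison, the nonexistence theorem of Ref.~\cite{Mandel}
concerns stationary solutions in a one-dimensional cell of length $\ell$, and
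in our units it requires at least $|\Delta|>F^2(1+3\ell^2F^2)^2$. For
microresonators described by Eq.~(\ref{eq:LL}), our result means that a
persistent Kerr comb at normal dispersion requires bistability.

The derivation of Eq.~(\ref{eq:decay}) uses only that $-\nabla^2$ is
self-adjoint and nonnegative. For sufficiently regular solutions, it therefore
extends to higher-order diffraction with any nonnegative symbol vanishing at
$k=0$, with the corresponding quadratic form in place of $\int|\nabla w|^2$.
For positive diffraction, the gradient terms in $L$ and $D$ change sign, and
patterns do occur in the monostable regime~\cite{LL}.

The condition $\Delta>2$ in Results~\ref{res:switch} and~\ref{res:uniform} is
the natural one: for $\sqrt3<\Delta\le2$, Eq.~(\ref{eq:lambda}) shows that the
lower branch is linearly stable for all $F<\Fu$. These results also show that
truncation occurs in one dimension as well as in two. They do not, however,
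give its width. For $\Delta=10$, the \MI\ extends from $F_c\simeq9.06$ to
$\Fu\simeq12.31$. The simulations of Ref.~\cite{Kockaert} found up-switching
throughout this interval in two dimensions, and a stable pattern at $F=9.25$
in one dimension. We have not proved that the two-dimensional truncation
reaches $F_c$, nor that $\varepsilon$ in Result~\ref{res:switch} can be chosen
independently of the cell.

In summary, a single balance law identifies the parameters for which a Kerr
cavity with negative diffraction supports dissipative structures: they are
exactly those of the bistable domain. Inside this domain, near the
up-switching limit point, the same law and the \MI\ together prove that the
hysteresis cycle is truncated for all $\Delta>2$.

\appendix

\section{Existence of the flow}\label{App:Flow}

On a three-dimensional rectangular torus, a function $f$ with wavenumbers at
most $M\ge1$ satisfies the Strichartz estimate~\cite{BD,KV}
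\[
\|e^{i\tau\nabla^2}f\|_{L^r([0,1]\times\Omega)}\le CM^{3/2-5/r}\|f\|_{L^2},
\qquad r>10/3 .
\]
For $r=7/2$, Bernstein's inequality turns this into an
$L^{7/2}_\tau L^\infty_{\mathbf r}$ bound with the factor $M^{13/14}$. Summing
over dyadic $M$ gives
\begin{equation}
\|e^{i\tau\nabla^2}f\|_{L^3(0,1;L^\infty)}\le C\|f\|_{H^1}.
\label{eq:Strichartz}
\end{equation}
The cases $d=1,2$ follow by taking $f$ independent of some coordinates. On
$\mathbb{R}^d$, Eq.~(\ref{eq:Strichartz}) follows from the usual Strichartz
and Sobolev inequalities~\cite{Cazenave}.

In the space $Y=C([0,T];H^1)\cap L^3(0,T;L^\infty)$, the product rule gives
\[
\|f_1f_2f_3\|_{L^1(0,T;H^1)}\le CT^{1/3}\|f_1\|_Y\|f_2\|_Y\|f_3\|_Y .
\]
The nonlinearity in Eq.~(\ref{eq:w}) is a cubic polynomial in $v$, $w$ and
their conjugates, where $v$ is constant or belongs to $H^2$. The Duhamel map
is therefore a contraction in $Y$, forward and backward in time, for a $T$
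controlled by $\|w(0)\|_{H^1}$. Its fixed point depends smoothly on the data
and the parameters.

The inequality $\|fg\|_{H^2}\le C(\|f\|_\infty\|g\|_{H^2}+
\|g\|_\infty\|f\|_{H^2})$ shows that $H^2$ regularity persists. The
calculation of Sect.~\ref{Sect:Balance} is legitimate for $H^2$ solutions, and
its time-integrated form extends to $H^1$ by continuity. Finally, choose $c$
so large that $a\ge1$. Then $L$ controls the $H^1$ norm and $|D|\le CL$, so
solutions exist for all real $\tau$. The flow at any fixed time is thus a
smooth diffeomorphism of $H^1$, regarded as a real space.

\section{Almost sure up-switching}\label{App:Switch}

We prove Result~\ref{res:switch}. The cell is fixed, $F$ is close to $\Fu$,
and $B(r)$ is the closed ball of radius $r$ about $u_*$ in $H^1$. On the upper
branch $I>2/\sqrt3$, so Eq.~(\ref{eq:coercive}) applies. Moreover $a=b+\mu>0$,
so $L\ge0$.

\subsection{Confinement of solutions that do not switch}

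Since $\rho^2\ge n-4n^2/|w_*|^2$, Eqs.~(\ref{eq:squares})
and~(\ref{eq:coercive}) give
\[
D\ge\int\left[|\nabla w|^2+(c_0+\mu)n-Cn^2\right].
\]
For small $|\mu|$ and small $\|w\|_{H^1}$, both $D$ and $L$ are thus
comparable to $\|w\|_{H^1}^2$. Hence there is an open ball $U$ about $v$, with
radius independent of $F$, whose points all converge to $v$. In particular,
the basin of $v$ is open.

By (C), for each $r>0$ there is an $\eta(r)>0$ such that
\begin{equation}
D\ge\eta(r)\quad\text{outside } U\cup B(r),
\label{eq:eta}
\end{equation}
once $F$ is close enough to $\Fu$, depending on $r$.

Fix any $r_1>0$. By continuity of the flow, there is an $r_2<r_1$ such that
solutions starting in $B(r_2)$ stay in $B(r_1)$ for one unit of time, for all
$F$ near $\Fu$. Next choose $r_3<r_2$ such that $L$ varies by less than
$\eta(r_2)$ over $B(r_3)$, again for all $F$ near $\Fu$. Finally, restrict $F$
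so that Eq.~(\ref{eq:eta}) holds for $r_2$ and $r_3$.

Consider a solution that does not converge to $v$. It never enters $U$. Since
$L\ge0$, Eq.~(\ref{eq:eta}) forces it to visit $B(r_3)$ at arbitrarily late
times. Suppose that it lies outside $B(r_1)$ at a time $\tau_0$ after its
first visit. Let $(\tau_1,\tau_2)$ be the excursion from $B(r_3)$ that
contains $\tau_0$. By the choice of $r_2$, the solution is outside $B(r_2)$
throughout $[\tau_0-1,\tau_0]$. As $L$ decreases during the whole excursion,
$L(\tau_1)-L(\tau_2)\ge2\eta(r_2)$. This contradicts the choice of $r_3$.
Every solution therefore either converges to $v$ or eventually stays in
$B(r_1)$.

\subsection{Confined solutions are exceptional}

We use the cone argument of invariant manifold theory~\cite{Bates}. Let $S$ be
the time-one map of the flow, and let $S_*'$ be its derivative at $u_*$ for
$F=\Fu$. This derivative acts on each Fourier mode through a $2\times2$ block
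with eigenvalues $e^{\lambda_\pm(k)}$.

Write $H^1=X_1\oplus X_2$, where $X_1$ is spanned by the eigenvectors with
$\lambda_+>0$ and $X_2$ is the invariant complement. The space $X_1$ is
finite-dimensional, and it is nontrivial by hypothesis. To control large $k$,
let $\xi_1,\xi_2$ be the components of a mode in phase and in quadrature with
$u_*$. Under the linearized flow,
\[
(k^2-h+I_-)|\xi_1|^2+(k^2-h-I_-)|\xi_2|^2
\]
decays as $e^{-2\tau}$. The blocks with $k^2\ge h+2I_-$ thus have uniformly
bounded powers, and $S_*'$ has spectral radius at most $1$ on $X_2$.

We can therefore choose equivalent norms and numbers $1<\alpha<\beta$ such
that $\|S_*'x\|\ge\beta\|x\|$ on $X_1$ and $\|S_*'y\|\le\alpha\|y\|$ on $X_2$.
We set $\|x+y\|=\max(\|x\|,\|y\|)$ and define the cone
$\mathcal K=\{x+y:\|y\|\le\|x\|\}$. Take $r_1$ and $\Fu-F$ so small that
$\|S'-S_*'\|\le(\beta-\alpha)/2$ on $B(r_1)$. If two points of $B(r_1)$ differ
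by $x+y\in\mathcal K$, their images differ by $x'+y'$ with
\[
\|y'\|\le\tfrac12(\alpha+\beta)\|x\|\le\|x'\| .
\]
The difference thus stays in $\mathcal K$ and grows geometrically as long as
both orbits remain in $B(r_1)$.

Let $\Sigma$ be the closed set of points whose forward iterates all lie in
$B(r_1)$. We have shown that no two distinct points of $\Sigma$ differ by an
element of $\mathcal K$. By the previous subsection, the initial fields that
do not switch lie in $\bigcup_{m\ge0}S^{-m}\Sigma$.

Take $z\in S^{-m}\Sigma$ and a unit vector $x\in X_1$. Since $(S^m)'(z)$ is
invertible, there are a ball $V$ about $z$ and a nonempty open set of vectors
$e$ such that $\|(S^m)'(z')e-x\|<1/2$ for all $z'\in V$. Integrating along $e$
shows that $S^m(z'+te)-S^m(z')\in\mathcal K$ whenever $z'$ and $z'+te$ lie in
$V$. Each line parallel to $e$ therefore meets $V\cap S^{-m}\Sigma$ in at most
one point.

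A Gaussian measure with full support has a dense Cameron--Martin space. For
$e\ne0$ in this space, the random field can be written as $\zeta e+Z$, where
$\zeta$ is a nondegenerate real Gaussian variable independent of
$Z$~\cite{Bogachev}. Choosing such an $e$ above and conditioning on $Z$, we
find that $V\cap S^{-m}\Sigma$ has probability zero. Countably many such sets
cover the exceptional fields, because $H^1$ is separable. The basin of $v$
thus has probability one. It is dense because the measure has full support.

\section{Local balance for stationary fields}\label{App:Local}

We prove Result~\ref{res:uniform}(i). From now on, constants $C$ depend only
on $\Delta$. A bounded stationary solution is smooth and satisfies
\[
\nabla^2u=(|u|^2-\Delta-i)u+iF,\qquad
\tfrac12\nabla^2|u|^2\ge|u|^4-\Delta|u|^2-F|u| .
\]
There is a sequence of points along which $|u|$ tends to its supremum $M$ and
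$\limsup\nabla^2|u|^2\le0$. Hence $M^3-\Delta M\le F$. Interior elliptic
estimates then give $|u|+|\nabla u|\le C$ for all such solutions.

In the stationary case, Eq.~(\ref{eq:w}) reads
$\nabla^2w=(I-\Delta-i)w+s(v+w)$. The algebra of Sect.~\ref{Sect:Balance}
gives the pointwise identity
\begin{equation}
\nabla\cdot\mathbf j=|\nabla w|^2+\mu n+W,\qquad
\mathbf j=\Re\left[(1+ic)\bar w\nabla w\right].
\label{eq:flux}
\end{equation}
The coefficient of $\nabla w$ in $\mathbf j$ does not vanish at $w_*$. To
correct for this, we subtract the gradient of
\[
\chi(w)=\frac{|w|^2}{|w_*|^2}\Re\left[(1+ic)\bar w_*(w-w_*)\right].
\]
At both $w=0$ and $w=w_*$, the function $\chi$ vanishes and its differential
equals $\Re[(1+ic)\bar w\,dw]$. Since $w$ is bounded,
Eq.~(\ref{eq:coercive}) yields
\begin{equation}
|\chi|\le C\sqrt W,\qquad |\mathbf j-\nabla\chi|\le C\sqrt W\,|\nabla w| .
\end{equation}

For $R\ge1$ and any point $\mathbf r_0$, let
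$\phi=\exp(-\sqrt{1+|\mathbf r-\mathbf r_0|^2/R^2})$. This weight satisfies
$|\nabla\phi|\le\phi/R$, $|\nabla^2\phi|\le C\phi/R^2$ and
$\int\phi\le CR^d$. Set $Q=\int\phi\,(|\nabla w|^2+W)$. We multiply
Eq.~(\ref{eq:flux}) by $\phi$, integrate by parts and use the Cauchy--Schwarz
inequality:
\begin{align*}
Q&=-\mu\int\phi n+\int\chi\nabla^2\phi
   -\int(\mathbf j-\nabla\chi)\cdot\nabla\phi\\
 &\le C|\mu|R^d+CR^{d/2-2}\sqrt Q+CQ/R .
\end{align*}
For large $R$, this gives $Q\le C(|\mu|R^d+R^{d-4})$. We take
$R=|\mu|^{-1/4}$, or let $R\to\infty$ if $\mu=0$, and obtain
\begin{equation}
\int_{|\mathbf r-\mathbf r_0|<1}\rho(w)^2\le C|\mu|^{1-d/4}.
\end{equation}
The exponent is positive for $d\le3$. Since $|\nabla w|\le C$ and
$\mathbf r_0$ is arbitrary, $\sup\rho(w)\to0$ as $F\to\Fu$, uniformly over all
bounded stationary solutions.

Space is connected, so $w$ is either everywhere close to $0$ or everywhere
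close to $w_*$. In the first case, $\mu n+W\ge c_0n/2$. Using
$|\mathbf j|\le C|w||\nabla w|$ in Eq.~(\ref{eq:flux}), we find
\[
\int\phi\left(|\nabla w|^2+\tfrac12c_0n\right)
\le\frac CR\int\phi\left(|\nabla w|^2+n\right),
\]
which forces $w\equiv0$ when $R$ is large. In the second case, $u$ is
uniformly close to $v+w_*$, which tends to $u_*$. This proves the claim.

\section{Instability of stationary patterns}\label{App:Trace}

We prove Result~\ref{res:uniform}(ii). The linearization about $u$ is
\[
\mathcal M\psi=-\psi-i\left[(-\nabla^2-\Delta+2|u|^2)\psi+u^2\bar\psi\right].
\]
We let it act on $(\Re\psi,\Im\psi)$ and complexify this $L^2$ space. By part
(i), $\mathcal M=\mathcal M_*+\mathcal B$ with $\|\mathcal B\|\le C\theta$,
where $\mathcal M_*$ is the linearization about $u_*$. These operators are not
normal, and their eigenvalues become dense as the cell grows. Perturbing a
single eigenvalue would thus give no uniform bound, so we compare traces
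instead.

We use two standard facts~\cite{Simon}. If $\mathcal R$ is a Hilbert--Schmidt
operator with eigenvalues $\nu_j$, counted with algebraic multiplicity, then
$\sum|\nu_j|^2\le\|\mathcal R\|_{\rm HS}^2$ (Weyl), and
$\tr\mathcal R^m=\sum\nu_j^m$ for integers $m\ge2$ (Lidskii).

Let $z=1+\lambda_{\max}$, $\mathcal R_*=(z-\mathcal M_*)^{-1}$ and
$\mathcal R=(z-\mathcal M)^{-1}$. Since
$\Re\langle\psi,\mathcal M_*\psi\rangle\le\lambda_{\max}\|\psi\|^2$, we have
$\|\mathcal R_*\|\le1$. The Fourier blocks of $\mathcal R_*$ are bounded by
$C/(1+k^2)$. For $d\le3$ and sides at least $1$, this gives
$\|\mathcal R_*\|_{\rm HS}^2\le C|\Omega|$, where $|\Omega|$ is the volume of
the cell.

When $\|\mathcal B\|\le1/2$, the formula
$\mathcal R=\mathcal R_*(1-\mathcal B\mathcal R_*)^{-1}$ gives
$\|\mathcal R\|\le2$ and $\|\mathcal R\|_{\rm HS}^2\le C|\Omega|$. The
difference $\mathcal R-\mathcal R_*=\mathcal R\mathcal B\mathcal R_*$ then has
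trace norm at most $C\theta|\Omega|$. A telescoping sum yields
\begin{equation}
|\tr\mathcal R^m-\tr\mathcal R_*^m|\le Cm2^m\theta\,|\Omega| .
\label{eq:tr1}
\end{equation}

Suppose that every eigenvalue of $\mathcal M$ has
$\Re\lambda\le\lambda_{\max}/2$. Then $|z-\lambda|\ge1+\lambda_{\max}/2$, and
so
\begin{equation}
|\tr\mathcal R^m|\le C\left(1+\tfrac12\lambda_{\max}\right)^{2-m}|\Omega| .
\label{eq:tr2}
\end{equation}
The same bound holds for the part of $\tr\mathcal R_*^m$ that comes from
eigenvalues with $\Re\lambda\le\lambda_{\max}/2$. By Eq.~(\ref{eq:band}), the
other eigenvalues of $\mathcal M_*$ are real and smaller than $z$, so they
contribute positive terms. Furthermore, $\lambda_+(k)\ge3\lambda_{\max}/4$ on
a fixed shell around $k^2=h$. If all sides are at least a suitable
$\ell_0(\Delta)\ge1$, this shell contains at least $c_1|\Omega|$ wave vectors,
with $c_1=c_1(\Delta)>0$.

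Combining these bounds with Eqs.~(\ref{eq:tr1}) and~(\ref{eq:tr2}), and
dividing by $|\Omega|$, we arrive at
\[
c_1\left(1+\tfrac14\lambda_{\max}\right)^{-m}
\le C\left(1+\tfrac12\lambda_{\max}\right)^{2-m}+Cm2^m\theta .
\]
Fix $m$ so large that the first term on the right is less than half of the
left-hand side. Then choose $\varepsilon_0$, and with it $\theta$, so small
that the second term is also less than half. Neither choice depends on the
cell or on $u$, and the resulting contradiction completes the proof.

\end{document}
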